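\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ent}{\mathsf{H}_N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
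\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Hydrodynamic Limit of the Stretched Rouse Chain\\ with Excluded Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider a polymer with $N$ harmonic bonds in $\R^d$, $d\ge2$, in which all pairs of beads repel through a smooth finite-range potential of arbitrary strength. The beads follow an overdamped Langevin dynamics in an ambient flow, and time-dependent forces act on the two ends. Starting from local equilibrium, the chain converges on the diffusive scale to the solution of a nonlinear parabolic system whose constitutive relation is the equilibrium force-extension law. The result holds as long as the limiting curve is smooth, simple and under non-zero tension. In particular, it holds for all times when the chain is pulled along a fixed axis.
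\end{abstract}

\section{Introduction}

A basic task of polymer physics is to predict how a long flexible molecule deforms when it is pulled or placed in a flow. The standard microscopic description, due to Rouse \cite{rou53}, consists of $N+1$ Brownian beads joined by harmonic springs. This model is linear, and on the diffusive scale the shape of the chain solves the heat equation. It describes an \emph{ideal} chain, which can overlap itself at no cost.

In a good solvent one must add the \emph{excluded volume} interaction: two beads repel whenever they are close in space, however far apart they are along the chain \cite{de86}. This is the model that we study. Its elasticity is nonlinear, as Pincus \cite{pin76} predicted. To describe it out of equilibrium, physicists assume that each portion of the chain is in equilibrium under its local tension, and they balance the gradient of this tension against friction. The outcome is a nonlinear diffusion equation, which underlies the theory of unwinding and of tension propagation; see \cite{bhp94}, \cite{ssw12}, \cite{rg12} and \cite{ss15}. Our aim is to derive this equation from the motion of the beads.

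The question is well understood when the interaction has finite range \emph{along the chain}. The bonds then form a conservative Ginzburg-Landau model, a class whose hydrodynamic behaviour was obtained in \cite{gpv88}, \cite{rez90} and \cite{yau91}; see also \cite{fs97} for interfaces. These works rely on the current being a local function of the bonds.

With excluded volume, rigorous results mostly concern equilibrium. For repulsive walks on $\mathbb{Z}^d$, Ioffe and Velenik \cite{iv08,iv10} proved that any non-zero force stretches the chain and that the force-extension law is analytic; see also \cite{cc86} and \cite{bea15}. On the dynamical side, a diffusion which is reversible for the planar polymer measure was constructed in \cite{ahrz99}, and \cite{mn22} estimated the radius of a random string whose space-time law is penalised for self-intersections. We are not aware of any derivation of the macroscopic equation of motion for a chain with excluded volume.

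\vspace{1em}
\textbf{Our Contribution.}
We prove the hydrodynamic limit of the stretched chain in every dimension $d\ge2$, with no smallness condition on the repulsion and no largeness condition on the tension. The macroscopic curve may bend and move in a flow. We require that the initial law be close to local equilibrium, and that the limiting curve stay smooth and simple, with non-vanishing tension.

We use the relative entropy method of Yau \cite{yau91}, but its usual implementation breaks down here. A contact between beads $i$ and $j$ transmits a force across all the bonds between them, so it contributes a term of order $|i-j|$ to the entropy production. A single contact, whose energy is of order one, can therefore contribute as much as the whole chain. We remove this singularity by extending the macroscopic velocity from the limiting curve to a vector field on $\R^d$, and evaluating it at the actual positions of the beads. The change is paid for by the Fisher information and the relative entropy. Beads in contact now receive almost the same velocity, so each contact contributes a bounded amount. What remains is the Irving-Kirkwood stress \cite{ik50}, as in the theory of interacting Brownian particles \cite{var91}.

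It is then necessary to replace this stress by a function of the local extension. We do so without classifying the Gibbs states of the polymer, which might contain several overlapping strands. A maximal inequality shows that the relative entropy bounds, linearly, the number of beads near which a distant part of the chain can return. This lets Gronwall's inequality absorb all folded portions. On the other portions, a local spectral gap reduces the problem to an equilibrium computation, which we carry out by an affine change of variables.

The proof also needs smoothness of the force-extension law. Since \cite{iv08} treats lattice walks, we prove it for our model, following the renewal approach of \cite{kes63}, \cite{cc86} and \cite{iv08}.

\vspace{1em}
\textbf{Future Work.}
Our theorem does not cover points of zero tension, and hence it does not cover free ends. The equation is expected to degenerate there, at a rate governed by the critical exponent of the self-avoiding walk. It would also be desirable to allow self-intersections of the limiting curve, initial relative entropy of order $N$, hard cores and hydrodynamic interactions between the beads.

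\vspace{1em}
\textbf{Outline.}
Section \ref{sec:model} contains the model and the main result, Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. We compute the entropy production in Section \ref{sec:production}, control the geometry of the chain in Sections \ref{sec:blocks} and \ref{sec:contacts}, and replace the stress in Sections \ref{sec:oneblock} and \ref{sec:replacement}. The appendices deal only with equilibrium and do not use the dynamics. Appendix \ref{app:law} treats the force-extension law, and Appendix \ref{app:aux} proves the finite-volume estimates.

\section{The Model and Statement of Results}\label{sec:model}

Fix $d\ge2$ and a radial function $W\in C^\infty(\R^d)$ such that
\begin{equation*}
W\ge0,\qquad W(0)>0,\qquad W(x)=0\ \text{ for }|x|\ge R,
\end{equation*}
for some $R>0$. A \emph{chain} with $n$ bonds is a sequence $x=(x_0,\dots,x_n)$ of points of $\R^d$, called \emph{beads}. Its \emph{bonds} are $\eta_i:=x_i-x_{i-1}$. The energy of the portion between beads $k$ and $l$ is
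\begin{equation*}
\cH_{[k,l]}(x):=\frac12\sum_{k<i\le l}|\eta_i|^2+\sum_{k\le i<j\le l}W(x_i-x_j),
\end{equation*}
and $\cH_n:=\cH_{[0,n]}$. Since $W\ge0$,
\begin{equation}\label{eq:super}
\cH_{[k,n]}\ge\cH_{[k,l]}+\cH_{[l,n]},\qquad k\le l\le n.
\end{equation}
A \emph{contact} is a pair $i<j$ with $|x_i-x_j|\le R$.

Fix $T>0$, smooth forces $F_0,F_1:[0,T]\to\R^d$ and a smooth flow $v:[0,T]\times\R^d\to\R^d$ whose spatial derivatives of every positive order are bounded. Linear shear and extensional flows are allowed. The chain with $N$ bonds, with time accelerated by $N^2$, evolves according to
\begin{equation}\label{eq:sde}
\de X_i=N^2\mathfrak a_i(t,X)\de t+\sqrt2\,N\de B_i,\qquad 0\le i\le N,
\end{equation}
where the $B_i$ are independent standard Brownian motions in $\R^d$ and
\begin{equation*}
\mathfrak a_i(t,x):=-\nabla_i\cH_N(x)+\frac1N\,v\Big(t,\frac{x_i}N\Big)-F_0(t)\one_{\{i=0\}}+F_1(t)\one_{\{i=N\}}.
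\end{equation*}
We write $\mu^N_t$ for the law of $X(t)$ and $Y_i:=X_i/N$ for the macroscopic positions.

\subsection{The Force-Extension Law}

The equilibrium law $\mathbb P^h_n$ of the bonds under a tension $h\in\R^d$ has density proportional to the integrand in
\begin{equation*}
Z_n(h):=\int\exp\{h\cdot(x_n-x_0)-\cH_n\}\de\eta_1\cdots\de\eta_n.
\end{equation*}
By \eqref{eq:super} this sequence is submultiplicative, so we may define
\begin{equation}\label{eq:p}
p(h):=\lim_{n\to\infty}\frac1n\log Z_n(h)=\inf_{n\ge1}\frac1n\log Z_n(h).
\end{equation}
The function $p$ is convex and radial, and we write $p(h)=P(|h|)$. Dropping $W$ gives an upper bound. Requiring each bond to have component at least $R$ in the direction of the force gives a lower bound. Thus, with $\xi$ a standard Gaussian variable,
\begin{equation}\label{eq:p_bounds}
\log\mathrm{Prob}(\tau+\xi\ge R)\le P(\tau)-\frac{\tau^2}2-\frac d2\log(2\pi)\le0.
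\end{equation}

\begin{proposition}\label{prop:law}
The function $P$ is real analytic on $(0,\infty)$, where $P'>0$ and $P''>0$.
\end{proposition}

The proof is in Appendix \ref{app:law}. It follows that the \emph{force-extension law} $\nabla p$ is a diffeomorphism from $\R^d\setminus\{0\}$ onto $\cU:=\{z:|z|>P'(0+)\}$. The Legendre transform
\begin{equation*}
I(z):=\sup_{h\in\R^d}\{h\cdot z-p(h)\}
\end{equation*}
is smooth on $\cU$, and there $\nabla I=(\nabla p)^{-1}$.

\begin{remark}
The law is never linear. Indeed, the middle term of \eqref{eq:p_bounds} tends to zero as $\tau\to\infty$, while it is negative at $\tau=0$ because $Z_1(0)<(2\pi)^{d/2}$.
\end{remark}

\subsection{The Hydrodynamic Equation}

The macroscopic unknowns are the position $r(t,s)\in\R^d$ and the tension $h(t,s)\in\R^d$ at the point with label $s\in[0,1]$. They satisfy
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
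\partial_tr=\partial_sh+v(t,r)&\text{on }[0,T]\times[0,1],\\
\partial_sr=\nabla p(h)&\text{on }[0,T]\times[0,1],\\
h(t,0)=F_0(t),\quad h(t,1)=F_1(t)&\text{for }t\in[0,T].
\end{array}\right.
\end{equation}
Eliminating the tension gives $\partial_tr=\partial_s\nabla I(\partial_sr)+v(t,r)$.

\begin{definition}\label{def:taut}
A \emph{taut solution} of \eqref{eq:pde} is a solution $(r,h)$ such that:
\begin{enumerate}[i)]
\item $r$ and $h$ are smooth on $[0,T]\times[0,1]$,
\item $h$ does not vanish,
\item $r(t,\cdot)$ is injective for every $t\in[0,T]$.
\end{enumerate}
\end{definition}

For such a solution, $(t,s)\mapsto(t,r(t,s))$ is a smooth embedding of a compact rectangle. This has two consequences. There is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
|r(t,s)-r(t,s')|\ge\kappa|s-s'|\qquad\text{for all }t,s,s',
\end{equation}
and there is a vector field $w\in C_c^\infty(\R\times\R^d;\R^d)$ such that
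\begin{equation}\label{eq:w}
w(t,r(t,s))=\partial_tr(t,s).
\end{equation}

\begin{remark}
Any smooth family of simple curves with $\partial_sr\in\cU$ is a taut solution for suitable forces and flow. It suffices to set $h=\nabla I(\partial_sr)$ and to extend $\partial_tr-\partial_sh$ off the curve as in \eqref{eq:w}. In particular, the curve need not be a graph over any axis.
\end{remark}

\subsection{The Hydrodynamic Limit}

Given a taut solution, set $r_i:=r(t,\frac iN)$ and $h_i:=h(t,\frac i{N+1})$, leaving the dependence on time implicit. The \emph{local equilibrium measure} on $(\R^d)^{N+1}$ is
\begin{equation*}
\nu^N_t(\mathrm dx):=\frac{e^{-\Psi_t(x)}}{\cZ^N_t}\de x,\qquad \Psi_t:=\cH_N-\sum_{i=1}^Nh_i\cdot\eta_i+Q,
\end{equation*}
where $\cZ_t^N$ is the normalising constant and
\begin{equation*}
Q(x):=\sum_{i=0}^N\Big|\frac{x_i}N-r_i\Big|^2.
\end{equation*}
The term $Q$ fixes the position of the chain in space. We denote relative entropy by $H(\cdot|\cdot)$.

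\begin{theorem}\label{thm:main}
Let $(r,h)$ be a taut solution of \eqref{eq:pde} on $[0,T]$, and suppose that $H(\mu^N_0|\nu^N_0)=o(N)$. Then
\begin{equation*}
\lim_{N\to\infty}\sup_{t\in[0,T]}\frac1NH(\mu^N_t|\nu^N_t)=0
\end{equation*}
and
\begin{equation}\label{eq:lln}
\lim_{N\to\infty}\sup_{t\in[0,T]}\E\bigg[\max_{0\le i\le N}\Big|\frac{X_i(t)}N-r\Big(t,\frac iN\Big)\Big|^2\bigg]=0.
\end{equation}
\end{theorem}

\subsection{Pulling Along a Fixed Axis}

We now check the hypotheses, for arbitrary $T$, in the basic stretching experiment. Let $e$ be a unit vector, and let $\tau_0,\tau_1:[0,T]\to(0,\infty)$ be smooth functions, both equal to a constant $\tau$ near $t=0$. Put $\Phi:=(P')^{-1}$ and consider
\begin{equation}\label{eq:scalar}
\partial_t\rho=\partial_s^2\Phi(\rho),\qquad\Phi(\rho(t,j))=\tau_j(t)\ \text{ for }j=0,1,\qquad\rho(0,\cdot)=P'(\tau).
\end{equation}
By Proposition \ref{prop:law}, this scalar equation is smooth and uniformly parabolic on the range of its data, and the data are compatible to all orders. The maximum principle and the classical theory \cite[Chapter V]{lsu68} give a unique smooth solution on $[0,T]\times[0,1]$, which stays in that range. Therefore
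\begin{equation}\label{eq:axis}
r(t,s):=\bigg(\int_0^s\rho(t,s')\de s'+\int_0^t\partial_s\Phi(\rho)(t',0)\de t'\bigg)e,\qquad h:=\Phi(\rho)e
\end{equation}
is a taut solution with $v=0$ and $F_j=\tau_je$.

\begin{corollary}
Let $v=0$ and $F_j=\tau_je$. Suppose that at time zero the bonds have law $\mathbb P_N^{\tau e}$ and that $X_0$ is an independent standard Gaussian vector. Then \eqref{eq:lln} holds with $r$ given by \eqref{eq:scalar} and \eqref{eq:axis}.
\end{corollary}

\begin{proof}
We have $H(\mu^N_0|\nu^N_0)=\log\cZ^N_0-\log Z_N(\tau e)+\E[Q]+O(1)$. The difference of logarithms is $o(N)$ by Lemma \ref{lem:normalisation}. By Lemma \ref{lem:moments}, $\max_i|Y_i-r_i|$ tends to zero in probability and $\cH_N/N$ is uniformly integrable. Since $\max_i|Y_i-r_i|^2\le C(1+|Y_0|^2+\cH_N/N)$, we get $\E[Q]=o(N)$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

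Write $u:=\partial_sr$, $u_i:=\nabla p(h_i)$, $\dot h_i:=\partial_th_i$ and $\Ent(t):=H(\mu^N_t|\nu^N_t)$. Fix $\delta_0\in(0,\kappa/2]$ so small that the closed $\delta_0$-neighbourhood $\cK$ of the range of $u$ lies in $\cU$. The estimates of Appendix \ref{app:aux} are used with this compact set.

Constants denoted by $C$, with or without an index, depend only on $d$, $W$, $v$, $T$ and the solution. We will use two block lengths $\ell\le m$, and we write $C(m)$ for constants which may depend on them. We send first $N$, then $m$ and then $\ell$ to infinity, so $N$ is always taken large in terms of $m$. All errors $o(N)$ are uniform in $t\in[0,T]$.

\subsection{Entropy Production}\label{sec:production}

Let $f_t$ be the density of $\mu^N_t$. The relative Fisher information is
\begin{equation*}
\cD_N(t):=\sum_{i=0}^N\E|g_i|^2,\qquad g_i:=\nabla_i\log f_t+\nabla_i\Psi_t.
\end{equation*}
With $w$ as in \eqref{eq:w}, put $w_{ij}:=N\{w(t,Y_i)-w(t,Y_j)\}$ and
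\begin{equation}\label{eq:Theta}
\begin{split}
\Theta:={}&\sum_{i=1}^N\big\{(\eta_i-h_i)\cdot w_{i,i-1}-\dot h_i\cdot(\eta_i-u_i)\big\}\\
&+\sum_{i<j}\nabla W(X_i-X_j)\cdot w_{ij}-\sum_{i=0}^N\dv w(t,Y_i).
\end{split}
\end{equation}
Since $|w_{ij}|\le C|X_i-X_j|$, each contact contributes a bounded amount to $\Theta$, whatever the value of $j-i$.

\begin{proposition}\label{prop:production}
For every $t\in[0,T]$,
\begin{equation*}
\Ent(t)\le\Ent(0)+\int_0^t\Big\{\E[\Theta]-\frac{N^2}2\cD_N+C\,\E[Q]\Big\}\de t'+o(N).
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normalisation}, $\Ent(t)=\mathcal E(t)+o(N)$, where
\begin{equation*}
\mathcal E(t):=\int f_t(\log f_t+\Psi_t)\de x+N\int_0^1p(h(t,s))\de s.
\end{equation*}
For fixed $N$, the drift in \eqref{eq:sde} is smooth and globally Lipschitz. Since $\Ent(0)<\infty$, the density $f_0$ has finite entropy and finite second moment. Hence the second moments stay bounded, the Fisher information is integrable in time \cite[Section 7.4]{bkrs15}, and the usual entropy dissipation formula holds. It states that $\mathcal E$ is absolutely continuous, with
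\begin{equation}\label{eq:dissipation}
\mathcal E'=-N^2\cD_N+N^2\sum_i\E\big[(\mathfrak a_i+\nabla_i\Psi_t)\cdot g_i\big]+\E[\partial_t\Psi_t]+N\int_0^1\partial_th\cdot u\de s.
\end{equation}

The boundary conditions give $h_0=F_0$ and $h_{N+1}=F_1$. Thus, for all $0\le i\le N$,
\begin{equation*}
N(\mathfrak a_i+\nabla_i\Psi_t)=N(h_{i+1}-h_i)+v(t,Y_i)+2(Y_i-r_i).
\end{equation*}
By \eqref{eq:pde} and \eqref{eq:w}, the right-hand side equals $w(t,Y_i)+O(|Y_i-r_i|+N^{-1})$. By Young's inequality, the second term in \eqref{eq:dissipation} is therefore at most
\begin{equation*}
N\sum_i\E[w(t,Y_i)\cdot g_i]+\frac{N^2}2\cD_N+C\,\E[Q]+C.
\end{equation*}
An integration by parts turns the first of these terms into the expectation of
\begin{equation*}
\sum_{i=1}^N(\eta_i-h_i)\cdot w_{i,i-1}+\sum_{i<j}\nabla W(X_i-X_j)\cdot w_{ij}+\sum_{i=0}^N\big\{2w(t,Y_i)\cdot(Y_i-r_i)-\dv w(t,Y_i)\big\}.
\end{equation*}
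Finally,
\begin{equation*}
\partial_t\Psi_t+N\int_0^1\partial_th\cdot u\de s=-\sum_{i=1}^N\dot h_i\cdot(\eta_i-u_i)-2\sum_{i=0}^Nw(t,r_i)\cdot(Y_i-r_i)+O(1).
\end{equation*}
As $w$ is Lipschitz, the last two displays add up to $\Theta+O(1+Q)$.
\end{proof}

\subsection{Block Estimates}\label{sec:blocks}

For a \emph{block} $B=[k,k+n]\subset[0,N]$, define
\begin{equation*}
z_B:=\frac{X_{k+n}-X_k}n,\qquad\Xi_B:=n|z_B-u_k|^2+(\cH_B-C_1n)_+,
\end{equation*}
where $C_1\ge1$ is the constant of Lemma \ref{lem:moments}. By Lemma \ref{lem:pairs},
\begin{equation}\label{eq:crude}
\cH_B+\sum_{k<i\le k+n}\big(|\eta_i|+|\eta_i|^2\big)+\#\{\text{contacts within }B\}\le C(n+\Xi_B).
\end{equation}
Given $n\ge1$ and $0\le\sigma<n$, cut the chain at the beads whose index equals $\sigma$ modulo $n$. Consecutive blocks share one bead. All blocks have $n$ bonds, except that the first and the last may be shorter. Summing over these blocks, set
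\begin{equation}\label{eq:S}
\cS_{n,\sigma}:=\sum_B\Xi_B+\Big(\cH_N-\sum_B\cH_B\Big)+Q.
\end{equation}
The term in brackets is the interaction between different blocks, which is non-negative.

\begin{lemma}\label{lem:blocks}
Let $\varepsilon_n\to0$ be the sequence of Lemma \ref{lem:moments}. For fixed $n$ and $\sigma$,
\begin{equation*}
\E[\cS_{n,\sigma}]\le C(\Ent+N\varepsilon_n)+o(N),
\end{equation*}
where $C$ does not depend on $n$. In particular,
\begin{equation}\label{eq:Q}
\E[Q]\le C\Ent+o(N)\qquad\text{and}\qquad\E[\cH_N]\le C(\Ent+N).
\end{equation}
\end{lemma}

\begin{proof}
Apply the entropy inequality $\E[F]\le\Ent+\log\int e^F\de\nu^N_t$ to $F=\frac\gamma2\cS_{n,\sigma}$, with $\gamma$ as in Lemma \ref{lem:moments}, and use Lemma \ref{lem:normalisation}. The first bound in \eqref{eq:Q} follows because $n$ is arbitrary. The second follows from $\cH_N\le C_1N+\cS_{1,0}$.
\end{proof}

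\subsection{Cutoff of Distant Contacts}\label{sec:contacts}

Let $D_i:=X_i-Nr_i$. We call the bead $k$ \emph{regular} if
\begin{equation}\label{eq:regular}
|D_j-D_k|\le C_2\ell+\delta_0|j-k|\qquad\text{for all }0\le j\le N,
\end{equation}
with a constant $C_2$ fixed in the next proof. By \eqref{eq:kappa}, the inequality in \eqref{eq:regular} implies
\begin{equation}\label{eq:escape}
|X_j-X_k|\ge\frac\kappa2|j-k|-C_2\ell.
\end{equation}
We call a contact $i<j$ \emph{distant} if $j-i>L:=2(C_2\ell+R)/\kappa$. By \eqref{eq:escape}, both beads of a distant contact are irregular.

\begin{lemma}\label{lem:contacts}
For a suitable $C_2$ and all $N$ large in terms of $\ell$, every configuration satisfies
\begin{equation*}
\#\{\text{irregular beads}\}+\#\{\text{distant contacts}\}\le C\,\cS_{\ell,0}.
\end{equation*}
\end{lemma}

\begin{proof}
We use the blocks which define $\cS_{\ell,0}$. By \eqref{eq:crude}, the oscillation of $D$ over a block $B$ is at most $C(\ell+\Xi_B)$. For a full block $B=[k,k+\ell]$, we also have
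\begin{equation*}
|D_{k+\ell}-D_k|\le\ell|z_B-u_k|+\frac{C\ell^2}N\le\frac{\delta_0\ell}2+\frac{\Xi_B}{\delta_0}.
\end{equation*}

Let $\theta\in(0,1)$. Call a block \emph{bad} if it lies in a run of consecutive blocks over which the average of $\Xi_B$ exceeds $\theta\ell$. The bad blocks can be covered by such runs with multiplicity at most two, so
\begin{equation}\label{eq:maximal}
\ell\cdot\#\{\text{bad blocks}\}\le\frac2\theta\sum_B\Xi_B.
\end{equation}
Suppose that $k$ belongs to a block which is not bad, and let $j$ be arbitrary. The shortest run from this block to a block containing $j$ has at most $|j-k|/\ell+2$ elements, so the sum of $\Xi_B$ over it is at most $\theta(|j-k|+2\ell)$. Use the oscillation bound on its two extreme blocks and the increment bound on the others. This gives
\begin{equation*}
|D_j-D_k|\le C\ell+\frac{\delta_0}2|j-k|+C\theta(|j-k|+2\ell).
\end{equation*}
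We fix $\theta$ small and $C_2$ large, independently of $\ell$, so that $k$ is regular. Every block containing an irregular bead is then bad, and \eqref{eq:maximal} bounds the number of irregular beads.

The pair energy of the set of irregular beads is at most
\begin{equation*}
\Big(\cH_N-\sum_B\cH_B\Big)+\sum_{B\text{ bad}}(C_1\ell+\Xi_B)\le C\,\cS_{\ell,0}.
\end{equation*}
Lemma \ref{lem:pairs}, applied to this set, bounds the number of distant contacts.
\end{proof}

\subsection{The One-Block Estimate}\label{sec:oneblock}

For $0\le k\le N-m$, consider the \emph{window} $[k,k+m]$, and abbreviate $z_k:=z_{[k,k+m]}$ and $\Xi_k:=\Xi_{[k,k+m]}$. Its stress, tested against a $d\times d$ matrix $A$, is
\begin{equation}\label{eq:stress}
\cV_k(A):=\frac1m\bigg\{\sum_{k<i\le k+m}\eta_i\cdot A\eta_i+\sum_{k\le i<j\le k+m}\nabla W(X_i-X_j)\cdot A(X_i-X_j)\bigg\}-\tr A.
\end{equation}
We will take for $A$ the Jacobian matrix $A_k:=\nabla w(t,Y_k)$, which is bounded.

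Let $G_k$ be the event that the following three conditions hold:
\begin{enumerate}[i)]
\item $|D_j-D_k|\le C_2\ell+\delta_0(k-j)$ for all $j\le k$,
\item $|D_j-D_{k+m}|\le C_2\ell+\delta_0(j-k-m)$ for all $j\ge k+m$,
\item $|z_k-u_k|\le\delta_0$.
\end{enumerate}
Let $E_k$ be the event that $\sum_{k<i\le k+m}|\eta_i|^2\le6C_1m$. We call $k+1,\dots,k+m-1$ the \emph{interior} beads and all the others the \emph{exterior} beads. Note that $G_k$, $z_k$ and $A_k$ depend only on the exterior beads.

\begin{lemma}[One-Block Estimate]\label{lem:oneblock}
There are numbers $\omega_\ell(m)$, tending to zero as $m\to\infty$ for each $\ell$, such that
\begin{equation*}
\sum_{k=0}^{N-m}\Big|\E\Big[\one_{G_k\cap E_k}\big\{\cV_k(A_k)-\nabla I(z_k)\cdot A_kz_k\big\}\Big]\Big|\le\frac{N^2}2\cD_N+\E[Q]+N\omega_\ell(m)+o(N).
\end{equation*}
\end{lemma}

\begin{proof}
Fix exterior beads satisfying $G_k$. Let $\pi_k$ be the probability measure on the interior beads with density proportional to
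\begin{equation}\label{eq:pi}
\one_{E_k}\exp\{-\cH_{[k,k+m]}-U_k\},\qquad U_k:=\sum_{k<i<k+m}\ \sum_{j\notin[k,k+m]}W(X_i-X_j).
\end{equation}

\textbf{Equilibrium Value of the Stress.}
We first bound the normalising constant of \eqref{eq:pi} from below. Let $\varepsilon>0$ be small, and suppose that the window, translated by $-X_k$, belongs to the set $\cT(m,z_k,\varepsilon)$ of Lemma \ref{lem:pinned}. Then $E_k$ holds. For $0<i<m$ we have $|iz_k-N(r_{k+i}-r_k)|\le\delta_0i+Cm^2/N$. Together with condition i) and \eqref{eq:kappa}, this gives, for $j<k$,
\begin{equation*}
|X_{k+i}-X_j|\ge\frac\kappa2(k+i-j)-C_2\ell-2\varepsilon^2m-\frac{Cm^2}N.
\end{equation*}
If $m$ is large in terms of $\ell$ and $\varepsilon$, these two beads can thus interact only when $k+i-j\le C\varepsilon^2m$. There are at most $C\varepsilon^2m$ such indices $j$. Since $C\varepsilon^2<\varepsilon$, each of them interacts only with outer beads in the sense of Lemma \ref{lem:pinned}, and hence with at most $C$ interior beads. The same holds for $j>k+m$. Therefore $U_k\le C\varepsilon m$, and the normalising constant is at least $\exp\{-m(I(z_k)+C\varepsilon)\}$.

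Given $\delta>0$, let $c(\delta)$ be the constant of Lemma \ref{lem:virial} and choose $\varepsilon$ with $C\varepsilon<c(\delta)$. As $U_k\ge0$, that lemma shows that the $\pi_k$-mean of the stress is within $C\delta$ of $\nabla I(z_k)\cdot A_kz_k$ for large $m$. In other words, on $G_k$,
\begin{equation}\label{eq:eq_stress}
\big|\pi_k(\cV_k(A_k))-\nabla I(z_k)\cdot A_kz_k\big|\le\omega_\ell(m),
\end{equation}
with $\omega_\ell(m)$ as in the statement.

\vspace{.6em}
\textbf{Spectral Gap.}
The measure $\pi_k$ is supported on a convex set of diameter at most $C(m)$. On this set, all interior beads lie within distance $Cm$ of both $X_k$ and $X_{k+m}$. Arguing as in \eqref{eq:escape}, conditions i) and ii) show that at most $Cm$ exterior beads interact with them. Hence $0\le\cH_{[k,k+m]}+U_k\le C(m)$.

The uniform measure on a convex domain of diameter $\Delta$ satisfies the Poincar\'e inequality with constant $\Delta^2/\pi^2$ \cite{pw60,beb03}. Consequently $\pi_k$ satisfies it with constant $C(m)$, uniformly over exterior beads in $G_k$.

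Put $\varphi:=f_te^{\cH_N}$ and $V:=\cV_k(A_k)-\pi_k(\cV_k(A_k))$. Given the exterior beads and $E_k$, the law of the interior beads is proportional to $\varphi\,\pi_k$. Since $\pi_k(V)=0$ and $|V|\le C(m)$,
\begin{align*}
|\pi_k(V\varphi)|=\big|\pi_k\big(V\{\varphi-\pi_k(\sqrt\varphi)^2\}\big)\big|&\le C(m)\,\pi_k(\varphi)^{1/2}\,\mathrm{Var}_{\pi_k}(\sqrt\varphi)^{1/2}\\
&\le C(m)\,\pi_k(\varphi)^{1/2}\Big(\sum_{k<i<k+m}\pi_k\big(\varphi|\nabla_i\log\varphi|^2\big)\Big)^{1/2}.
\end{align*}
We integrate over the exterior beads, sum over $k$ and use the Cauchy-Schwarz inequality, to obtain
\begin{equation*}
\sum_k\big|\E[\one_{G_k\cap E_k}V]\big|\le C(m)\sqrt N\Big(\sum_{i=1}^{N-1}\E|\nabla_i\log\varphi|^2\Big)^{1/2}.
\end{equation*}
For $0<i<N$ we have $|\nabla_i\log\varphi-g_i|\le C(1+|Y_i-r_i|)/N$. The right-hand side is therefore at most
\begin{equation*}
C(m)\Big(N\cD_N+1+\frac{\E[Q]}N\Big)^{1/2}\le\frac{N^2}2\cD_N+\E[Q]+C(m).
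\end{equation*}
Adding \eqref{eq:eq_stress} proves the lemma.
\end{proof}

\subsection{Replacement Lemma and Conclusion}\label{sec:replacement}

\begin{lemma}[Replacement Lemma]\label{lem:replacement}
For almost every $t\in[0,T]$,
\begin{equation*}
\E[\Theta]\le\frac{N^2}2\cD_N+C\Ent+o(N).
\end{equation*}
\end{lemma}

\begin{proof}
\textbf{Reduction to Windows.}
Define
\begin{equation*}
\Theta_k:=\cV_k(A_k)-h_k\cdot A_kz_k-\dot h_k\cdot(z_k-u_k)
\end{equation*}
and
\begin{equation*}
\mathcal R:=\cS_{\ell,0}+\Xi_0+\Xi_{N-m}+\frac1m\sum_{k=0}^{N-m}\Xi_k.
\end{equation*}
Each window is a block of one of the $m$ partitions defining the sums $\cS_{m,\sigma}$. Hence, by Lemma \ref{lem:blocks},
\begin{equation}\label{eq:R}
\E[\mathcal R]\le C\Ent+CN(\varepsilon_\ell+\varepsilon_m)+o(N).
\end{equation}
We claim that
\begin{equation}\label{eq:windows}
\Big|\Theta-\sum_{k=0}^{N-m}\Theta_k\Big|\le C\mathcal R+\frac{CN\ell^2}m+Cm.
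\end{equation}

Let $\widetilde\Theta_k$ be $1/m$ times the sum of the following terms of \eqref{eq:Theta}: the single-index terms with $k<i\le k+m$, and the pair terms with $k\le i<j\le k+m$. Every term of $\Theta$ appears in $\sum_k\widetilde\Theta_k$ with a coefficient in $[0,1]$. By \eqref{eq:crude}, the terms contained in the first or last window have total size at most $C(m+\Xi_0+\Xi_{N-m})$. Among the others, the single-index terms have coefficient one. The pairs with $j-i\le L$ number at most $LN$ and have coefficient at least $1-L/m$. The remaining non-zero terms are distant contacts. By Lemma \ref{lem:contacts}, \eqref{eq:windows} thus holds with $\widetilde\Theta_k$ in place of $\Theta_k$.

We pass from $\widetilde\Theta_k$ to $\Theta_k$ by freezing $\nabla w$ at $Y_k$, and $h_i,\dot h_i,u_i$ at $i=k$. All beads of the window lie within distance $C(m+\Xi_k)$ of $X_k$, so \eqref{eq:crude} gives
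\begin{equation*}
|\widetilde\Theta_k-\Theta_k|\le C\Big(1+\frac{\Xi_k}m\Big)\min\Big\{1,\frac{m+\Xi_k}N\Big\}\le\frac{C\,\Xi_k}m+\frac{Cm}N.
\end{equation*}
This proves \eqref{eq:windows}.

\vspace{.6em}
\textbf{Exceptional Windows.}
If $G_k\cap E_k$ fails, then one of the beads $k$ and $k+m$ is irregular, or $\Xi_k\ge\min\{1,\delta_0^2\}\,m$. By Lemma \ref{lem:contacts}, this happens for at most $C\mathcal R$ values of $k$. Since $|\Theta_k|\le C(1+\Xi_k/m)$,
\begin{equation}\label{eq:exceptional}
\sum_k|\Theta_k|\one_{(G_k\cap E_k)^c}\le C\mathcal R.
\end{equation}

\vspace{.6em}
\textbf{Cancellation of the Linear Term.}
On the other windows, Lemma \ref{lem:oneblock} replaces $\Theta_k$ by
\begin{equation*}
\Gamma_k:=\{\nabla I(z_k)-h_k\}\cdot A_kz_k-\dot h_k\cdot(z_k-u_k).
\end{equation*}
Differentiating \eqref{eq:w} in $s$ gives $\nabla w(t,r)u=\partial_tu$. Since $h=\nabla I(u)$, it follows that $\partial_th=\nabla^2I(u)\nabla w(t,r)u$, and so
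\begin{equation*}
\dot h_k=\nabla^2I(u_k)A_ku_k+O\big(|Y_k-r_k|+N^{-1}\big).
\end{equation*}
On $G_k$, the segment from $u_k$ to $z_k$ lies in $\cK$. Taylor's formula and the symmetry of $\nabla^2I$ then give
\begin{equation*}
\Gamma_k=(z_k-u_k)\cdot\{\nabla^2I(u_k)A_ku_k-\dot h_k\}+O(|z_k-u_k|^2)=O\Big(\frac{\Xi_k}m+|Y_k-r_k|^2+\frac1{N^2}\Big).
\end{equation*}
Thus $\sum_k|\Gamma_k|\one_{G_k}\le C\mathcal R+C$. Combining this with \eqref{eq:R}, \eqref{eq:windows}, \eqref{eq:exceptional} and Lemma \ref{lem:oneblock}, we find
\begin{equation*}
\E[\Theta]\le\frac{N^2}2\cD_N+C\Ent+CN\Big(\varepsilon_\ell+\varepsilon_m+\frac{\ell^2}m+\omega_\ell(m)\Big)+o(N).
\end{equation*}
The constant $C$ does not depend on $\ell$ or $m$. We conclude by sending $N$, then $m$ and then $\ell$ to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:production}, Lemma \ref{lem:replacement} and \eqref{eq:Q} give
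\begin{equation*}
\Ent(t)\le\Ent(0)+C\int_0^t\Ent(t')\de t'+o(N).
\end{equation*}
By Gronwall's inequality, $\sup_{t\le T}\Ent(t)=o(N)$. By \eqref{eq:Q}, we then have $\E[Q]=o(N)$ and $\E[\cH_N]\le CN$. Writing $\zeta_i:=Y_i-r_i$,
\begin{equation*}
\max_i|\zeta_i|^2\le\frac QN+2\sqrt Q\,\Big(\sum_{i=1}^N|\zeta_i-\zeta_{i-1}|^2\Big)^{1/2}\le\frac QN+C\Big(\frac QN\Big)^{1/2}\Big(1+\frac{\cH_N}N\Big)^{1/2}.
\end{equation*}
Taking expectations and using the Cauchy-Schwarz inequality proves \eqref{eq:lln}.
\end{proof}

\appendix

\section{Regularity of the Force-Extension Law}\label{app:law}

Here we prove Proposition \ref{prop:law}. Fix a unit vector $e$ and call $y_i:=e\cdot x_i$ the \emph{height} of bead $i$. The \emph{$\tau$-weight} of a set of chains with $n$ bonds is the integral over that set of $\exp\{\tau(y_n-y_0)-\cH_n\}$ with respect to the bonds.

An index $0<k<n$ is a \emph{separator} if $y_i\le y_k-R$ for all $i<k$ and $y_j\ge y_k+R$ for all $j>k$. The energy is exactly additive when the chain is cut at a separator. A chain is a \emph{piece} if $y_i\ge y_0+R$ for all $i>0$ and $y_i\le y_n-R$ for all $i<n$. A piece without separators is \emph{irreducible}. Let $a_n(\tau)$, $b_n(\tau)$ and $c_n(\tau)$ be the $\tau$-weights of irreducible pieces, of all pieces, and of all chains without separators. Denote their generating functions over $n\ge1$ by $a(\tau,z)$, $b(\tau,z)$ and $c(\tau,z)$.

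Pieces are exactly the concatenations of irreducible pieces, and the decomposition is unique. Thus
\begin{equation}\label{eq:renewal}
b(\tau,z)=\sum_{j\ge1}a(\tau,z)^j.
\end{equation}
Since $b_n(\tau)\le Z_n(\tau e)$, the left-hand side is finite for $0<z<e^{-P(\tau)}$. By monotone convergence,
\begin{equation}\label{eq:a_le}
a(\tau,e^{-P(\tau)})\le1.
\end{equation}

The first lemma uses the bridge decomposition of Hammersley and Welsh \cite{hw62}; see \cite{iv10} and \cite{bea15} for its lattice counterparts.

\begin{lemma}\label{lem:ballistic}
For every $\tau>0$ we have $P(\tau)>P(0)$.
\end{lemma}

\begin{proof}
Convexity and symmetry give $P(\tau)\ge P(0)$. Suppose that equality holds, and let $z_0:=e^{-P(0)}$. Every piece satisfies $y_n-y_0\ge R$, so \eqref{eq:a_le} gives $a(0,z_0)\le e^{-\tau R}<1$. By \eqref{eq:renewal}, $b(0,z_0)<\infty$.

Call a chain a \emph{bridge} if $y_0\le y_i\le y_n$ for all $i$, and let $\beta_n$ be the $0$-weight of bridges. Attaching at each end a bond of height at least $R$ turns a bridge into a piece and creates no interaction. Hence $\beta_n\le Cb_{n+2}(0)$, and $\beta:=\sum_{n\ge1}\beta_nz_0^n$ is finite.

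Consider a chain which starts at its lowest bead. Cut it at its highest bead, then at the lowest of the following beads, and so on. Outside a null set, this produces bridges, alternately reflected, whose spans strictly decrease. By \eqref{eq:super}, the chains made of $j$ such bridges contribute at most $\beta^j/j!$ to the generating function at $z_0$. An arbitrary chain, cut at its lowest bead, splits into two chains of this type, one of them reversed. Therefore $\sum_nZ_n(0)z_0^n\le e^{2\beta}<\infty$. This is impossible, since every term of the series is at least one by \eqref{eq:p}.
\end{proof}

\begin{lemma}[Mass Gap]\label{lem:gap}
For every $\tau>0$ we have $\limsup_{n\to\infty}\frac1n\log c_n(\tau)<P(\tau)$.
\end{lemma}

\begin{proof}
Call a family of chains \emph{negligible} if its $\tau$-weight has exponential growth rate less than $P(\tau)$.

\textbf{Backtracking.}
Put $\alpha:=P(\tau)-P(0)>0$. Choose $M\ge1$ such that $Z_n(\tau'e)\le Me^{n(P(\tau')+\alpha/16)}$ for all $n\ge0$ and $\tau'\in\{0,\tau\}$. Given $K>0$, say that $k$ is \emph{blocked ahead} if $y_j<y_k-K$ for some $j>k$, and \emph{blocked behind} if $y_i>y_k+K$ for some $i<k$.

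Suppose that at least $n/4$ indices are blocked ahead. Selecting them from left to right, we find $k_1<j_1\le k_2<j_2\le\dots\le k_q<j_q$ such that $y_{j_i}-y_{k_i}<-K$ for each $i$ and $\sum_i(j_i-k_i)\ge n/4$. The portion $[k_i,j_i]$ has $\tau$-weight at most $e^{-\tau K}Z_{j_i-k_i}(0)$. By \eqref{eq:super}, the total weight of these chains is at most
\begin{equation*}
e^{n(P(\tau)-3\alpha/16)}\sum_q\binom{n+1}q^2M^{2q+1}e^{-\tau Kq}\le Me^{n(P(\tau)-3\alpha/16)}\big(1+Me^{-\tau K/2}\big)^{2n+2}.
\end{equation*}
We fix $K$ so large that this is negligible. Reversing the order of the bonds gives the same bound for indices blocked behind.

Chains with $\cH_n>M'n$ have weight at most $e^{-M'n/2}\int e^{\tau(y_n-y_0)-\cH_n/2}\de\eta$, which is negligible for large $M'$. Hence there is $K'$ such that, outside a negligible family, every long chain has at least $n/4$ \emph{clear} indices. By this we mean indices $0<k<n$ which are not blocked in either direction and satisfy $|\eta_k|,|\eta_{k+1}|\le K'$.

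\vspace{.6em}
\textbf{Creation of Separators.}
Let $c_n'$ be the $\tau$-weight of the chains with at least $n/4$ clear indices and no separator. Take such a chain and a set $J$ of $q\ge1$ clear indices. For each $k\in J$, add $(K+R)e$ to both $\eta_k$ and $\eta_{k+1}$. For fixed $J$, this map is a translation of the bond variables, and it turns every element of $J$ into a separator. If $[i,j]$ meets $J$, the beads $i$ and $j$ no longer interact. Otherwise their relative position is unchanged. The pair energy therefore does not increase, and the integrand is multiplied by at least $e^{-Cq}$. Here and below, $C$ may depend on $\tau$, $K$ and $K'$.

We claim that the image has at most $Cq$ separators. Let $k\notin J$ be one of them, and let $k_-<k<k_+$ be its neighbours in $J$, when they exist. In the original chain $k$ is not a separator. Suppose first that $y_j<y_k+R$ for some $j>k$. Then $k_+$ exists and $j\ge k_+$. As $k_+$ is clear,
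\begin{equation*}
y_{k_+}-K-R\le y_k\le y_{k_+}+K.
\end{equation*}
In the other case we get $|y_k-y_{k_-}|\le K+R$ in the same way. The separators of the image which lie between two consecutive elements of $J$ have heights at least $R$ apart, in the original chain as well. The same is true before the first element of $J$ and after the last. This proves the claim.

A given image thus arises from at most $2^{Cq}$ sets $J$. Summing over $J$ and integrating,
\begin{equation*}
\binom{\lceil n/4\rceil}qe^{-Cq}c_n'\le2^{Cq}Z_n(\tau e).
\end{equation*}
The binomial coefficient is at least $(n/4q)^q$. Taking $q=\lceil\delta n\rceil$ with $\delta>0$ small gives $c_n'\le e^{-\delta n}Z_n(\tau e)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Fix $\tau>0$ and let $z=e^{-P(\tau)}$. Cutting a chain at its first and last separators gives
\begin{equation*}
\sum_{n\ge1}Z_n(\tau e)z^n\le c(\tau,z)+c(\tau,z)^2\{1+b(\tau,z)\}.
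\end{equation*}
The left-hand side is infinite by \eqref{eq:p}, and $c(\tau,z)$ is finite by Lemma \ref{lem:gap}. Thus $b(\tau,z)=\infty$. By \eqref{eq:renewal} and \eqref{eq:a_le},
\begin{equation}\label{eq:implicit}
\sum_{n\ge1}a_n(\tau)e^{-nP(\tau)}=1.
\end{equation}

The terms of this series decay exponentially, because $a_n\le c_n$. For complex $\tau'$ with $\vartheta:=|\mathrm{Re}\,\tau'-\tau|\le1$, H\"older's inequality gives $|a_n(\tau')|\le a_n(\tau)^{1-\vartheta}C^{\vartheta n}$. Hence $(\tau',\lambda)\mapsto\sum_na_n(\tau')e^{-n\lambda}$ is holomorphic near $(\tau,P(\tau))$, and its derivative in $\lambda$ does not vanish there. Since $P$ is continuous and \eqref{eq:implicit} holds for all $\tau>0$, the implicit function theorem shows that $P$ is analytic.

By \eqref{eq:implicit}, the $\tau$-weights multiplied by $e^{-nP(\tau)}$ define a probability measure on irreducible pieces. Denote its mean by $\langle\cdot\rangle$. Differentiating \eqref{eq:implicit} twice, we get
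\begin{equation*}
P''(\tau)=\frac{\big\langle(y_n-y_0-nP'(\tau))^2\big\rangle}{\langle n\rangle}.
\end{equation*}
This is positive because, given $n$, the height $y_n-y_0$ has a density. Finally, $P'(\tau)\ge(P(\tau)-P(0))/\tau>0$ by Lemma \ref{lem:ballistic}.
\end{proof}

\section{Auxiliary Equilibrium Estimates}\label{app:aux}

In this appendix, $\cK$ is a compact subset of $\cU$, on which the constants may depend.

\subsection{Contacts and Exponential Moments}

\begin{lemma}\label{lem:pairs}
For any points $x_1,\dots,x_n\in\R^d$,
\begin{equation*}
\#\{i<j:|x_i-x_j|\le2R\}\le C\Big(n+\sum_{i<j}W(x_i-x_j)\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Tile $\R^d$ with congruent cubes, so small that $W(x-x')\ge W(0)/2$ whenever $x$ and $x'$ lie in the same cube. Let $n_\Lambda$ be the number of points in the cube $\Lambda$. The left-hand side is at most $C\sum_\Lambda n_\Lambda^2$, and $\sum_\Lambda n_\Lambda(n_\Lambda-1)\le C\sum_{i<j}W(x_i-x_j)$.
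\end{proof}

\begin{lemma}\label{lem:moments}
There exist $\gamma\in(0,\frac14]$, $C_1\ge1$ and positive numbers $\varepsilon_n\to0$ with the following property. For $h\in\nabla I(\cK)$, $u=\nabla p(h)$ and
\begin{equation*}
\Xi:=\frac1n|x_n-x_0-nu|^2+(\cH_n-C_1n)_+,
\end{equation*}
we have
\begin{equation}\label{eq:moment}
\int\exp\{\gamma\,\Xi+h\cdot(x_n-x_0)-\cH_n\}\de\eta\le e^{n(p(h)+\varepsilon_n)}.
\end{equation}
Moreover, for every $\delta>0$ and uniformly in $h\in\nabla I(\cK)$,
\begin{equation}\label{eq:straight}
\lim_{n\to\infty}\mathbb P^h_n\Big(\max_{i\le n}|x_i-x_0-iu|\le\delta n,\ \ \cH_n\le2C_1n\Big)=1.
\end{equation}
\end{lemma}

\begin{proof}
The convex functions $\frac1n\log Z_n$ converge to $p$ uniformly on compact sets. We use this and Proposition \ref{prop:law} for small $\lambda$, and the Gaussian upper bound on $Z_n$ for all other $\lambda$. This gives
\begin{equation*}
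\log Z_n(h+\lambda)\le n\{p(h)+\lambda\cdot u+C|\lambda|^2+o(1)\},
\end{equation*}
uniformly in $h\in\nabla I(\cK)$ and $\lambda\in\R^d$. Take $\lambda=2\sqrt{\gamma/n}\,\xi$, with $\xi$ a standard Gaussian vector, and average $e^{-n\lambda\cdot u}Z_n(h+\lambda)$ over $\xi$. For small $\gamma$, we obtain
\begin{equation*}
\int\exp\Big\{\frac{2\gamma}n|x_n-x_0-nu|^2+h\cdot(x_n-x_0)-\cH_n\Big\}\de\eta\le Ce^{n(p(h)+o(1))}.
\end{equation*}
Next, $\int e^{h\cdot(x_n-x_0)-\cH_n/2}\de\eta\le e^{Cn}$. Hence, for large $C_1$,
\begin{equation*}
\int\exp\Big\{\frac12(\cH_n-C_1n)_++h\cdot(x_n-x_0)-\cH_n\Big\}\de\eta\le Z_n(h)+e^{(C-C_1/2)n}\le2Z_n(h).
\end{equation*}
The Cauchy-Schwarz inequality now gives \eqref{eq:moment}.

For \eqref{eq:straight}, cut the chain at bead $i$ and apply \eqref{eq:moment} to both parts. Since $Z_n(h)\ge e^{np(h)}$, the event $|x_i-x_0-iu|>\delta n$ has probability at most $e^{-\gamma\delta^2n+o(n)}$, uniformly in $i$. The event $\cH_n>2C_1n$ has probability at most $e^{-\gamma n+o(n)}$, again by \eqref{eq:moment}.
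\end{proof}

\subsection{Chains with Fixed Ends}

In this subsection $x_0=0$ and $x_m=mz$, and integrals are taken over $x_1,\dots,x_{m-1}$. Given $\varepsilon>0$, put $a:=\lceil\varepsilon m\rceil$ and call the bead $i$ \emph{outer} if $i\le a$ or $i\ge m-a$.

\begin{lemma}\label{lem:pinned}
Let $\varepsilon>0$ be small and let $m$ be large in terms of $\varepsilon$. For every $z\in\cK$, there is a set $\cT=\cT(m,z,\varepsilon)$ of chains on which:
\begin{enumerate}[i)]
\item $|x_i-iz|\le2\varepsilon^2m$ for all $i$,
\item every ball of radius $R$ contains at most $C$ outer beads,
\item $\cH_m\le3C_1m$.
\end{enumerate}
Moreover, $\int_\cT e^{-\cH_m}\ge e^{-m(I(z)+C\varepsilon)}$. The constant $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
For $1\le i\le a$, place $x_i$ within distance one of $iz$. Require the portion $[a,m-a]$ to satisfy the event in \eqref{eq:straight}, with $n=m-2a$, $h=\nabla I(z)$ and $\delta=\varepsilon^2$. Finally, divide the segment from $x_{m-a}$ to $mz$ into $a$ equal parts, and place the remaining beads within distance one of the division points. Consecutive division points differ by $z+O(\varepsilon)$, and $|z|$ is bounded below on $\cK$. Properties i) and ii) follow.

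By i), a bead of the middle portion can interact with an outer bead only if its index is within $C\varepsilon^2m$ of $a$ or of $m-a$. Together with ii), this gives $\cH_m\le\cH_{[a,m-a]}+C\varepsilon m$, and hence iii).

By \eqref{eq:straight} and \eqref{eq:p}, the integral of $\exp\{-\cH_{[a,m-a]}\}$ over the allowed middle portions is at least
\begin{equation*}
\frac12\exp\{np(h)-nh\cdot z-|h|\varepsilon^2n\}\ge\exp\{-m(I(z)+C\varepsilon)\}.
\end{equation*}
The other beads contribute a factor of at least $e^{-C\varepsilon m}$.
\end{proof}

The next lemma is a large deviation form of the classical virial theorem. We write $\cV(A)$ for the stress \eqref{eq:stress} of the chain $(x_0,\dots,x_m)$. By Lemma \ref{lem:pairs}, $|\cV(A)|\le C|A|(1+\cH_m/m)$.

\begin{lemma}\label{lem:virial}
For every $\delta>0$ there is $c(\delta)>0$ such that, for all large $m$, all $z\in\cK$ and all matrices with $|A|\le1$,
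\begin{equation*}
\int\Big(1+\frac{\cH_m}m\Big)\one\big\{|\cV(A)-\nabla I(z)\cdot Az|>\delta\big\}\,e^{-\cH_m}\le e^{-m(I(z)+c(\delta))}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\widehat Z_m(z):=\int e^{-\cH_m}$ and $h=\nabla I(z)$. Drop the interactions of the last bead, and use $h\cdot\eta_m-|\eta_m|^2/2\le|h|^2/2$. We get
\begin{equation}\label{eq:pinned_upper}
\widehat Z_m(z)\le Ce^{-mh\cdot z}Z_{m-1}(h)=e^{-mI(z)+o(m)},
\end{equation}
uniformly on compact subsets of $\cU$. The region $\cH_m>Mm$ contributes at most $e^{Cm-Mm/4}$ to the integral in the statement. We may therefore fix $M$ large and restrict to $\cH_m\le Mm$.

For small $\lambda\in\R$, set $x_i':=x_i-\lambda Ax_i$. Only pairs at distance at most $2R$ can interact during this deformation. Taylor's formula and Lemma \ref{lem:pairs} thus give
\begin{equation*}
-\cH_m(x)\le-\cH_m(x')-\lambda m\{\cV(A)+\tr A\}+C\lambda^2m.
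\end{equation*}
The change of variables from $x$ to $x'$ produces the factor
\begin{equation*}
\det(\mathrm{Id}-\lambda A)^{-(m-1)}\le C\exp\{\lambda m\tr A+C\lambda^2m\}.
\end{equation*}
For $\lambda>0$, the integral of $e^{-\cH_m}$ over the region $\cV(A)>\nabla I(z)\cdot Az+\delta$ is therefore at most
\begin{equation*}
Ce^{-\lambda m(\nabla I(z)\cdot Az+\delta)+C\lambda^2m}\,\widehat Z_m(z-\lambda Az)\le e^{-m(I(z)+\lambda\delta-C\lambda^2)+o(m)},
\end{equation*}
by \eqref{eq:pinned_upper} and the smoothness of $I$ on $\cU$. We choose $\lambda$ so small that $C\lambda<\delta/2$. The opposite deviation is treated by taking $\lambda<0$.
\end{proof}

\subsection{The Local Equilibrium Measure}

We return to the taut solution and to the set $\cK$ fixed in Section \ref{sec:proof}. Recall the definition \eqref{eq:S} of $\cS_{n,\sigma}$.

\begin{lemma}\label{lem:normalisation}
Uniformly in $t\in[0,T]$,
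\begin{equation*}
\log\cZ^N_t=N\int_0^1p(h(t,s))\de s+o(N),
\end{equation*}
and, for fixed $n$ and $\sigma$,
\begin{equation*}
\log\int e^{\frac\gamma2\cS_{n,\sigma}}\de\nu^N_t\le N\varepsilon_n+o(N).
\end{equation*}
\end{lemma}

\begin{proof}
\textbf{Upper Bound.}
In each block $B=[k,l]$, replace $h_i$ by $h_k$. By \eqref{eq:crude}, this changes $\Psi_t$ by at most $C\frac nN\sum_B(n+\Xi_B)$. Since $\gamma\le1$, for large $N$ we obtain
\begin{equation*}
\frac\gamma2\cS_{n,\sigma}-\Psi_t\le\sum_{B=[k,l]}\big\{\gamma\,\Xi_B+h_k\cdot(x_l-x_k)-\cH_B\big\}-\frac12\Big|\frac{x_0}N-r_0\Big|^2+Cn.
\end{equation*}
In the variables $(x_0,\eta)$, the integral of the exponential of the right-hand side factorises. The variable $x_0$ contributes $CN^d$, and \eqref{eq:moment} applies to each block. Hence
\begin{equation}\label{eq:upper}
\log\int e^{\frac\gamma2\cS_{n,\sigma}-\Psi_t}\de x\le N\int_0^1p(h(t,s))\de s+N\varepsilon_n+o(N).
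\end{equation}
As $\cS_{n,\sigma}\ge0$ and $n$ is arbitrary, this gives the upper bound on $\log\cZ_t^N$.

\vspace{.6em}
\textbf{Lower Bound.}
Fix a large integer $q$ and a small $\varepsilon>0$. Set $k_j:=\lfloor jN/q\rfloor$ and $m_j:=k_j-k_{j-1}$. Place each bead $k_j$ within distance one of $Nr_{k_j}$, so that
\begin{equation*}
z^{(j)}:=\frac{x_{k_j}-x_{k_{j-1}}}{m_j}=u\Big(t,\frac jq\Big)+O\Big(\frac1q\Big)\in\cK.
\end{equation*}
Fill the portion $[k_{j-1},k_j]$ with a translate of a chain in $\cT(m_j,z^{(j)},\varepsilon)$.

For large $q$, the polygon through the points $x_{k_j}/N$ satisfies \eqref{eq:kappa} with $\kappa/2$ in place of $\kappa$. By property i) of Lemma \ref{lem:pinned}, two beads can then interact only if their indices differ by at most $C\varepsilon^2N/q$. If they do not lie in a common portion, they are outer beads of adjacent portions. By property ii), the total interaction between different portions is at most $C\varepsilon N$. By properties i) and iii),
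\begin{equation*}
Q\le\frac{CN}q\qquad\text{and}\qquad\sum_{i=1}^Nh_i\cdot\eta_i\ge\sum_{j=1}^qm_j\,h\Big(t,\frac jq\Big)\cdot z^{(j)}-\frac{CN}q.
\end{equation*}
Lemma \ref{lem:pinned} and the identity $h\cdot u-I(u)=p(h)$ now give, for large $N$,
\begin{align*}
\log\cZ_t^N&\ge\sum_{j=1}^qm_j\Big\{h\Big(t,\frac jq\Big)\cdot z^{(j)}-I(z^{(j)})\Big\}-CN\Big(\varepsilon+\frac1q\Big)\\
&\ge N\int_0^1p(h(t,s))\de s-CN\Big(\varepsilon+\frac1q\Big).
\end{align*}
Since $\varepsilon$ and $q$ are arbitrary, the first assertion follows. Subtracting it from \eqref{eq:upper} gives the second.
\end{proof}

\end{document}
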